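\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbf S}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\fH{{\mathfrak H}}
\def\Tr{{\rm Tr}}
\def\act{\underline{\vartheta}_m}

\title[Hermite's formula and adeles classes]
{Hermite's remainder formula and the trace formula on the adeles class space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

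This paper gives a short proof of the cohomological Lefschetz trace formula of Connes, Consani and Marcolli \cite{CCM}, for every global field $\K$ and for their full space $\bS(C_\K)$ of test functions. The formula concerns the action of the ideles class group $C_\K$ on a cyclic homology group $H^1=H^1(\A_\K/\K^*,C_\K)$. It asserts that the operator $\act(f)$ attached to a test function is of trace class, and that
\begin{equation}\label{main}
\begin{split}
\Tr(\act(f)|H^1)&=\sum_{L(\rho)=0}\hat f(\rho)\\
&=\hat f(0)+\hat f(1)-(\log|a|)f(1)
-\sum_v\int'_{(\K_v^*,e_{\K_v})}\frac{f(u^{-1})}{|1-u|}\,d^*u .
\end{split}
\end{equation}
Here $\rho$ runs over the zeros of all the complete $L$-functions with Gr\"ossencharakter, and $a$ is a differental idele. These are Theorems 4.16 and 6.1 of \cite{CCM}, and they are Theorems \ref{spectral} and \ref{geometric} below.

The formula has its origin in Connes' realization of the critical zeros on a Hilbert space \cite{Co}. Its cohomological form appeared in \cite{CCM0}, and the analysis behind it in \cite{CCM} is taken from Meyer \cite{Me}. Meyer determines the coinvariants of $\K^*$ in $\cS(\A_\K)$, proves that they embed in a space of functions on $C_\K$, and constructs an approximate projection onto the image. He then obtains the geometric side from a semilocal trace formula, and the spectral side from Grothendieck's theorem on traces and eigenvalues. A shorter version of this argument treats the Riemann zeta function \cite{Me2}. For $\K=\Q$ there is also the approach of Connes and Marcolli (\cite{CM}, Theorem 4.116 and Lemma 4.125; see the account in \S 4.2 of \cite{CC}). It groups the zeros by means of contours and decomposes the quotient by a sequence of finite rank idempotents, whose growth has to be controlled.

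We replace these constructions by one explicit kernel,
\[
k_s(z)=e^{(z-s)^2}\,\frac{\Lambda(s)-\Lambda(z)}{(s-z)\,\Lambda(s)},
\]
where $\Lambda$ is the complete $L$-function with its poles removed. Integration against $k_s$ along the lines $\Re s=2$ and $\Re s=-1$ computes a remainder modulo $\Lambda$. This turns $\act(f)$ into an integral of operators of rank one, whose trace is read off from $k_s(s)=\Lambda'(s)/\Lambda(s)$. The kernel is estimated using only the Euler product, Stirling's formula and the maximum principle. We assume Tate's thesis and textbook facts on entire functions and nuclear spaces. We do not use the theorems of \cite{CCM} or \cite{Me}, nor Weil's explicit formula \cite{We}, which is reproved along the way.

Several of the ideas are borrowed. Without its Gaussian factor, $k_s$ is the kernel of Hermite's interpolation formula \cite{He}. Holomorphic weights in Cauchy kernels, and division in algebras of entire functions, are standard tools (see \cite{BA}, \cite{BT}). The comparison of the cokernel with $\C[z]/(P)$ is made by Connes and Consani in \S 2 of \cite{CC}. The computation of the local terms in \S\ref{Lefschetz} follows Burnol \cite{Bu} and Haran \cite{Ha}, and is included to make the proof complete. What we add is the use of $k_s$ to obtain the trace class property and the trace in a single step.

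We first recall the polynomial model and the classical facts that we need. We then identify $H^1$ with a quotient of an algebra of holomorphic functions, construct the remainder map and compute the trace. We finish with the geometric side and the positivity criterion.

\section{A look at the classical tools}

\subsection{Hermite's formula}

If $P$ and $G$ are polynomials, the remainder of $G$ modulo $P$ is
\[
\frac1{2\pi i}\int G(s)\,\frac{P(s)-P(z)}{(s-z)\,P(s)}\,ds,
\]
integrated around the zeros of $P$. Replace $G$ by $FG$ and take the trace under the integral sign, which amounts to setting $z=s$. One finds that multiplication by $F$ on $\C[z]/(P)$ has trace $\frac1{2\pi i}\int FP'/P$. We shall carry out this computation with $\Lambda$ in place of $P$.

\subsection{Test functions and traces}

Let $C_{\K,1}$ and $N$ be the kernel and the range of the module on $C_\K$, so that $N=\R_+^*$ for number fields and $N=q^\Z$ for function fields. Fix a splitting $C_\K=C_{\K,1}\times N$. The Haar measures $d^*u$ on $C_\K$ and on $\K_v^*$ give mass $\log r$ to $\{1<|u|\le r\}$, for $r>1$ a value of the module.

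The quasi-characters of $C_\K$ are the $\omega=(\chi,s)=\tilde\chi|\cdot|^s$, where $\chi$ is a character of $C_{\K,1}$ and $\tilde\chi$ is its extension trivial on $N$. They form a Riemann surface $\Omega$. Its components $\Omega_\chi$ are copies of $\C$ for number fields, and of $\C/\frac{2\pi i}{\log q}\Z$ for function fields. We write $\Re\omega=\Re s$ and $\omega^\vee=|\cdot|\,\omega^{-1}$, and a prime denotes $d/ds$. We set
\[
\hat f(\omega)=\int_{C_\K}f(u)\,\omega(u)\,d^*u,
\]
and $\hat f(0)$, $\hat f(1)$ denote the values at $\omega=1$ and $\omega=|\cdot|$. We abbreviate
\[
\int_{(\sigma)}G=\frac1{2\pi i}\sum_\chi\int_{\Re s=\sigma}G(\chi,s)\,ds,
\qquad \oint G=\int_{(2)}G-\int_{(-1)}G,
\]
where for function fields one integrates over one period. Fourier inversion then reads
\begin{equation}\label{inversion}
f(u^{-1})=\int_{(\sigma)}\hat f(\omega)\,\omega(u).
\end{equation}

The space $\bS=\bS(C_\K)$ is the inductive limit of its subspaces $\bS_U$ of $U$-invariant functions, for $U$ an open subgroup of $\prod_{v\nmid\infty}\cO_v^*$. Let $\Omega_U$ be the set of $\omega$ trivial on $U$, and let $\cA=\{\hat f: f\in\bS_U\}$, with the topology of $\bS_U$. Convolution in $\bS_U$ becomes the pointwise product in $\cA$. We extend functions on $\Omega_\chi$ by zero to the other components.

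For function fields, $\bS$ consists of the locally constant functions with compact support. Then $\Omega_U$ has finitely many components, and $\cA=\bigoplus_\chi\C[q^s,q^{-s}]$.

For number fields, $C_\K/U$ is the product of $\R$ and a compact abelian Lie group, and it is locally isomorphic to $\prod_{v|\infty}\K_v^*$. The space $\bS_U$ consists of the smooth functions on it whose invariant derivatives are all $O((|u|+|u|^{-1})^{-n})$ for every $n$. It is a nuclear Fr\'echet space. At an infinite place write $\omega_v(re^{i\theta})=|r|_v^{s_v}e^{im_v\theta}$, with $m_v\in\{0,1\}$ if $v$ is real, and put
\[
\|\omega\|=2+\sum_{v|\infty}\big(|\Im s_v|+|m_v|\big),\qquad
B_n=\{\omega\in\Omega_U: -n\le\Re\omega\le n+1\}.
\]
On the dual group of $C_\K/U$ the function $\|\omega\|$ is comparable to $1$ plus a Euclidean length, so its large negative powers are integrable. By the Paley--Wiener argument, $\cA$ is the space of holomorphic functions on $\Omega_U$ for which all the norms
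\[
p_n(G)=\sup_{\omega\in B_n}\|\omega\|^n|G(\omega)|,\qquad n\ge1,
\]
are finite, and these norms define its topology.

As in \cite{Me}, trace class means nuclear. Thus the operator has the form $\sum\lambda_i\,x_i\otimes\ell_i$ with $\sum|\lambda_i|<\infty$, the vectors $x_i$ bounded and the linear forms $\ell_i$ equicontinuous. On a nuclear space its trace $\sum\lambda_i\ell_i(x_i)$ is independent of the expansion, since the topology is given by Hilbert seminorms. We use two standard facts (\cite{Tr}, Chapter 50): a Hausdorff quotient of a nuclear space is nuclear, and a continuous linear map from a nuclear space to a Banach space is nuclear.

\subsection{Tate's thesis}

Fix a non-trivial character $\alpha=\prod\alpha_v$ of $\A_\K/\K$. Let $\cF$ denote the additive Fourier transform for the self-dual measure, and let $Z(\phi,\omega)=\int\phi(x)\omega(x)\,d^*x$ be the zeta integral, local or global. We use the following results (\cite{Ta}, \cite{Ku}, and Chapter VII of \cite{BNT}).

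\smallskip
\noindent(T1) For $\phi\in\cS(\K_v)$ and a quasi-character $\omega$ of $\K_v^*$ with $0<\Re\omega<1$,
\[
Z(\cF\phi,\omega^\vee)=\gamma_v(\omega)Z(\phi,\omega),\qquad
\gamma_v(\omega)=\varepsilon_v(\omega)\frac{L_v(\omega^\vee)}{L_v(\omega)},
\]
and $\gamma_v(\omega)\gamma_v(\omega^\vee)=\omega(-1)$. At a finite place with uniformizer $\pi_v$, the factor $L_v$ is $(1-\omega(\pi_v))^{-1}$ if $\omega$ is unramified and $1$ otherwise. At an infinite place it is $\pi^{-z/2}\Gamma(z/2)$ with $z=s_v+m_v$ (real case), or $(2\pi)^{1-z}\Gamma(z)$ with $z=s_v+|m_v|/2$ (complex case). On $\Omega_U$ the function $\varepsilon_v'/\varepsilon_v$ takes finitely many values, and $\varepsilon_v=1$ for almost all $v$.

\smallskip
\noindent(T2) The product $L(\omega)=\prod_vL_v(\omega_v)$ converges for $\Re\omega>1$ and continues meromorphically to $\Omega$. It has exactly two poles, both simple, at $1$ and $|\cdot|$. One has $L(\omega)=\prod_v\varepsilon_v(\omega_v)\cdot L(\omega^\vee)$, and hence
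\[
|L(\chi,1-\bar s)|=A_\chi^{\Re s-1/2}\,|L(\chi,s)|,
\]
where $A_\chi>0$ takes finitely many values on $\Omega_U$.

\smallskip
\noindent(T3) For $\xi\in\cS(\A_\K)$, the quotient $Z(\xi,\omega)/L(\omega)$ continues holomorphically to $\Omega$. For each $\chi$ there is a $\xi$ for which it equals $1$ on $\Omega_\chi$.

\smallskip
Let $\Lambda=L$ on $\Omega_\chi$ for $\chi\ne1$. On $\Omega_1$ let $\Lambda=s(s-1)L$ for number fields, and $\Lambda=(1-q^s)(1-q^{s-1})L$ for function fields. Then $\Lambda$ is holomorphic and has the same zeros as $L$. By (T2) they lie in $0\le\Re\omega\le1$.

\section{The cokernel of the restriction map}

\subsection{Cyclic homology in degree zero}

Let $\cS(\A_\K)_0$ be the space of $\xi\in\cS(\A_\K)$ with $\xi(0)=\int\xi=0$, and put
\[
E\xi(x)=\sum_{k\in\K^*}\xi(kx),\qquad \cV=E(\cS(\A_\K)_0).
\]
As $|x|\to\infty$, the function $E\xi$ decreases rapidly with its derivatives (for function fields it is eventually zero). For $\xi\in\cS(\A_\K)_0$, Poisson summation gives $E\xi(x)=|x|^{-1}E(\cF\xi)(x^{-1})$. Hence $\cV\subset\bS$, and unfolding the sum gives $\widehat{E\xi}=Z(\xi,\cdot)$.

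We recall the definition of $H^1$ from \S 4 of \cite{CCM}. For $x\in C_\K$ let $\cH_x$ be the $\ell^2$ space of the fiber of $\A_\K^*\to C_\K$ over $x$. A cyclic module $M$ is formed from the continuous fields of trace class operators on $\cH_{x_0}\otimes\dots\otimes\cH_{x_n}$, subject to the condition that on the diagonal the trace of the product belongs to $\bS$. The boundary $b:M_1\to M_0$ is $b(A\otimes B)(x)=[A(x),B(x)]$. In degree zero, the restriction map sends an element $\sum\xi_k[k]$ of $\cS(\A_\K)\rtimes\K^*$, with $\xi_1\in\cS(\A_\K)_0$, to its natural action on the spaces $\cH_x$. Let $W\subset M_0$ be its range. Then $H^1$ is the cyclic homology in degree zero of the cokernel, namely $M_0/(bM_1+W)$, with the convention that ranges are replaced by their closures.

\begin{lem}\label{HC0}
The fiberwise trace induces an isomorphism of $M_0/(bM_1+W)$ with $\bS/\cV$, equivariant for translations by $C_\K$.
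\end{lem}

\begin{proof}
The field $\cH_x$ is locally trivial, and a partition of unity provides a continuous unit section $e(x)$. Let $P=|e\rangle\langle e|$. Then $h\mapsto hP$ is a right inverse of $\Tr:M_0\to\bS$. The rule
\[
|\eta\rangle\langle\zeta|\mapsto|\eta\rangle\langle e|\otimes|e\rangle\langle\zeta|
\]
extends to a contraction $\cL^1\to\cL^1\hat\otimes\cL^1$. Applied to $T\in M_0$ it gives a continuous field on the diagonal of $C_\K^2$, which we extend to $C_\K^2$ by a partition of unity. The result is an element of $M_1$ with boundary $T-\Tr(T)P$. Since commutators have trace zero, $bM_1$ is the kernel of $\Tr$. Finally, $\K^*$ acts freely on each fiber, so $\sum\xi_k[k]$ has trace $E\xi_1$. Equivariance holds because $\A_\K^*$ acts on $M_0$ by translation and unitary conjugation.
\end{proof}

Taking closures in the topology of $\bS$, we have
\[
H^1=\bS/\overline\cV,
\]
and $\act(f)=\int f(u)\act(u)\,d^*u$ is induced by convolution with $f$. The closed subspace $\overline\cV$ is translation invariant, so it is an ideal of $\bS$. For fixed $U$, let $J\subset\cA$ be the closed ideal corresponding to $\overline\cV\cap\bS_U$. We say that $\Lambda$ \emph{divides} $G$ if $G/\Lambda$ is holomorphic.

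\begin{lem}\label{range}
The function $\Lambda$ divides every element of $J$. Its restriction $\Lambda_\chi$ to any component of $\Omega_U$ belongs to $\cA$, and $\Lambda_\chi\cA\subset J$.
\end{lem}

\begin{proof}
For $\xi\in\cS(\A_\K)_0$ the function $Z(\xi,\cdot)$ is holomorphic, and by (T3) it vanishes at each zero of $L$ to at least the same order. These conditions are closed in $\bS$, which proves the first statement.

Take $\xi$ with $Z(\xi,\cdot)=L$ on $\Omega_\chi$. By averaging we may assume that it is $U$-invariant. For an idele $w$, the operator $\vartheta(w)\xi(x)=\xi(w^{-1}x)$ fixes $\xi(0)$, multiplies $\int\xi$ by $|w|$, and multiplies $Z(\xi,\omega)$ by $\omega(w)$. Define $\xi_0$ as follows.
\begin{itemize}
\item For $\chi\ne1$, let $\xi_0=(1-\chi(w))^{-1}(1-\vartheta(w))\xi$, with $|w|=1$ and $\chi(w)\ne1$.
\item For $\chi=1$ and function fields, let $\xi_0=(1-\vartheta(w))(1-q^{-1}\vartheta(w))\xi$, with $|w|=q$.
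\item For $\chi=1$ and number fields, let $\xi_0=D(D-1)\xi$ (as in \S 4 of \cite{CC}), where $D$ generates a one-parameter group $\vartheta(w_t)$ of archimedean dilations with $|w_t|=e^t$.
\end{itemize}
In each case $\xi_0\in\cS(\A_\K)_0$, so $\widehat{E\xi_0}\in J$, and $\widehat{E\xi_0}=\Lambda$ on $\Omega_\chi$. Restriction to $\Omega_\chi$ preserves $\cA$. Hence $\Lambda_\chi\in\cA$, and $\Lambda_\chi Q=\widehat{E\xi_0}\cdot Q|_{\Omega_\chi}\in J$ for all $Q\in\cA$.
\end{proof}

\subsection{The remainder map}

In this subsection $\K$ is a number field. When working on a single component of $\Omega_U$ we omit $\chi$ from the notation. The letter $C$ denotes constants that depend on $\K$, $U$ and $n$, but not on $\chi$. For $\omega=(\chi,s)\in\partial B_1$, let $k_\omega=k_s$ be the function on $\Omega_\chi$ given by
\begin{equation}\label{kernel}
k_s(z)=e^{(z-s)^2}\,\frac{1-\Lambda(z)/\Lambda(s)}{s-z}.
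\end{equation}
It is entire in $z$, and $k_s(s)=\Lambda'(s)/\Lambda(s)$.

\begin{lem}\label{bound}
For $s,z$ in $B_n$ but not in the interior of $B_1$, one has
\begin{equation}\label{ratio}
|\Lambda(z)/\Lambda(s)|\le\|s\|^C\,e^{C|\Im(z-s)|}.
\end{equation}
For $\omega\in\partial B_1$ one has $p_n(k_\omega)\le\|\omega\|^C$.
\end{lem}

\begin{proof}
By (T2), the reflection $s\mapsto1-\bar s$ changes $|\Lambda|$ by a factor bounded above and below on $B_n$. So we may assume that $\Re s\ge2$ and $\Re z\ge2$. In that region the finite places and the factor $s(s-1)$ contribute $O(1)$ to $\Lambda'/\Lambda$. By Stirling's formula, $\Gamma'/\Gamma(w)=\log w+O(1)$ for $\Re w\ge1$. Therefore
\[
\Big|\Re\frac{\Lambda'}{\Lambda}(s)\Big|\le C\log\|s\|,\qquad
\Big|\Im\frac{\Lambda'}{\Lambda}(s)\Big|\le C .
\]
Integrating $d\log|\Lambda|$ from $s$ to $z$, first horizontally and then vertically, gives \eqref{ratio}.

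Now let $s\in\partial B_1$ and $n\ge2$. The entire function $h(z)=e^{-(z-s)^2/2}k_s(z)$ tends to $0$ at infinity in $B_n$, because $\Lambda_\chi\in\cA$. On $\partial B_n$ we have $|s-z|\ge1$, and the remaining Gaussian factor absorbs the exponential in \eqref{ratio}. So $|h|\le\|s\|^C$ on $\partial B_n$, and by the maximum principle on all of $B_n$. It follows that
\[
|k_s(z)|\le\|s\|^C e^{-(\Im(z-s))^2/2},\qquad z\in B_n.
\]
Since $\|z\|\le\|s\|+C|\Im(z-s)|$, this bounds $p_n(k_s)$.
\end{proof}

Say that an entire function has \emph{Gaussian decay} if, for some $\epsilon>0$, it is $O(e^{-\epsilon(\Im s)^2})$ in every vertical strip. The function $\Lambda_\chi$ has order at most one: it is bounded on $B_1$, and Stirling's formula and (T2) bound it elsewhere. By Hadamard's minimum modulus theorem (\cite{Ti}, \S 8.7) there are radii $r_j\to\infty$ such that $|\Lambda_\chi(s)|\ge\exp(-r_j^{3/2})$ for $|s|=r_j$. Applying the residue theorem to $B_1\cap\{|s|\le r_j\}$, we get for every $\Phi$ of Gaussian decay
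\begin{equation}\label{residues}
\frac1{2\pi i}\int_{\partial B_1}\frac{\Phi(s)}{\Lambda_\chi(s)}\,ds
=\lim_j\sum_{|\rho|<r_j}\operatorname{Res}_\rho\frac{\Phi}{\Lambda_\chi}.
\end{equation}
The integral converges by \eqref{ratio} with $z=2$.

By Lemma \ref{bound}, the formula
\[
RG=\oint G(\omega)\,k_\omega
\]
defines a continuous linear map $R:\cA\to\cA$. It is the analog of Hermite's remainder.

\begin{prop}\label{remainder}
One has $RG=0$ for all $G\in J$, and $G-RG\in J$ for all $G\in\cA$.
\end{prop}

\begin{proof}
Let $G\in J$, and fix $\chi$ and $z$. Then $G(s)k_s(z)=\Phi(s)/\Lambda(s)$, where
\[
\Phi(s)=G(s)\,e^{(z-s)^2}\,\frac{\Lambda(s)-\Lambda(z)}{s-z}
\]
has Gaussian decay. The quotient has no poles, since $\Lambda$ divides $G$. Thus $RG(z)=0$ by \eqref{residues}.

The functions of Gaussian decay supported on one component span a dense subspace of $\cA$. Indeed, any element is the sum of its restrictions to the components, and on one component $e^{\epsilon s^2}G\to G$ as $\epsilon\to0$. Since $R$ is continuous and $J$ is closed, it suffices to prove the second statement for such a $G$. By \eqref{ratio}, $G/\Lambda$ decreases rapidly on each $B_n$ outside the interior of $B_1$. For $z$ in the interior of $B_n$, put
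\[
Q(z)=\frac1{2\pi i}\int_{\partial B_n}\frac{G(s)}{\Lambda(s)}\,\frac{e^{(z-s)^2}}{s-z}\,ds .
\]
All zeros of $\Lambda$ lie inside $B_1$, so this does not depend on $n$, and $Q$ is entire. On $B_{n-1}$ it is bounded by the convolution of a rapidly decreasing function with a Gaussian, so $Q\in\cA$. For $z$ in the interior of $B_1$, Cauchy's formula applied to $G(s)e^{(z-s)^2}$ gives
\[
RG(z)=G(z)-\Lambda(z)Q(z).
\]
By analytic continuation $G-RG=\Lambda_\chi Q$, which lies in $J$ by Lemma \ref{range}.
\end{proof}

\subsection{The trace and the zeros}

We return to an arbitrary global field.

\begin{thm}\label{spectral}
For every $f\in\bS(C_\K)$ the operator $\act(f)$ on $H^1$ is of trace class, and
\begin{equation}\label{trace}
\Tr(\act(f)|H^1)=\oint\hat f\,\frac{\Lambda'}{\Lambda}=\sum_{L(\rho)=0}\hat f(\rho).
\end{equation}
The sum runs over all zeros of $L$ on $\Omega$, counted with multiplicity, and converges absolutely.
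\end{thm}

\begin{proof}
Choose $U$ with $f\in\bS_U$, and put $F=\hat f$. Averaging over $U$ splits $H^1$ as the topological direct sum of $\cA/J$ and a subspace on which $\act(f)=0$. On $\cA/J$ the operator is multiplication by $F$.

For function fields, Lemma \ref{range} gives $\cA/J=\bigoplus_\chi\C[q^s,q^{-s}]/(\Lambda_\chi)$. This space is finite dimensional, and multiplication by $F$ has eigenvalues $F(\rho)$ with the multiplicities of the zeros. The residue theorem on each cylinder $\Omega_\chi$ completes the proof of \eqref{trace}.

Now let $\K$ be a number field. Consider the Hilbert space
\[
\fH=L^2\big(C_\K/U,\,(|u|^6+|u|^{-6})\,d^*u\big),
\]
and let $j:\cA\to\fH$ be the inverse of $g\mapsto\hat g$. By the Cauchy--Schwarz inequality, the forms $g\mapsto\hat g(\omega)$, for $\omega\in\partial B_1$, are uniformly bounded on $\fH$. So by Lemma \ref{bound},
\[
Tg=\oint F(\omega)\,\hat g(\omega)\,k_\omega
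\]
defines a continuous map $T:\fH\to\cA$. The operator $jT$ on $\fH$ is an integral of rank one operators whose norms are integrable. Hence it is of trace class, and
\[
\Tr(jT)=\oint F(\omega)\,k_\omega(\omega)=\oint F\,\frac{\Lambda'}{\Lambda}.
\]

We have $TjG=R(FG)$. By Proposition \ref{remainder}, $T$ vanishes on $\overline{jJ}$, and the induced maps
\[
\cA/J\xrightarrow{\ \bar\jmath\ }\fH/\overline{jJ}\xrightarrow{\ \bar T\ }\cA/J
\]
compose to multiplication by $F$. The map $\bar\jmath$ is nuclear, because it goes from a nuclear space to a Hilbert space. Thus $\bar T\bar\jmath$ is nuclear, and a nuclear expansion of $\bar\jmath$ shows that $\Tr(\bar T\bar\jmath)=\Tr(\bar\jmath\,\bar T)$. The latter equals $\Tr(jT)$, since $jT$ vanishes on $\overline{jJ}$. This proves the first equality.

For the second, let $s=2+im$ with $m\in\Z$. By \eqref{kernel} and Lemma \ref{bound}, $|\Lambda(z)/\Lambda(s)|\le\|s\|^C$ on the disk $|z-s|\le6$. By Jensen's formula, $\Lambda_\chi$ has at most $C\log\|s\|$ zeros in the disk $|z-s|\le3$, which contains all zeros with $|\Im\rho-m|\le1$. Summing over $\chi$ and $m$ gives $\sum|F(\rho)|<\infty$. Finally, apply \eqref{residues} to $\Phi=e^{\epsilon s^2}F\Lambda'$, let $\epsilon\to0$ by dominated convergence, and sum over $\chi$.
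\end{proof}

\begin{rem}\rm
For number fields, $R$ is a continuous projection of $\cA$ with kernel $J$. It takes the place of the approximate projection of \cite{Me}, \cite{Me2}. Meyer also proves that $\cV$ is itself closed. We do not reprove this, as it plays no role with the definition of the cokernel adopted in \cite{CCM}.
\end{rem}

\section{The Lefschetz trace formula}\label{Lefschetz}

\subsection{Principal values}

Let $K=\K_v$, let $\beta$ be a non-trivial additive character of $K$, and let $\cF$ and $\gamma$ be as in (T1), taken with respect to $\beta$. Following \cite{Co} and Definition 2.1 of \cite{CCM}, one extends $d^*\lambda$ to a distribution on $K$,
\[
\langle\varrho_\beta,g\rangle=\int\big(g(\lambda)-g(0)1_{|\lambda|\le1}\big)\,d^*\lambda+c_\beta\,g(0),
\]
where $c_\beta$ is fixed by requiring that the Fourier transform of $\varrho_\beta$ vanish at $1$. We use this formula whenever the integral converges absolutely. The principal value is
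\[
\int'_{(K^*,\beta)}\frac{h(u)}{|1-u|}\,d^*u
=\Big\langle\varrho_\beta,\frac{h(1+\lambda)}{|1+\lambda|}\Big\rangle .
\]
The next lemma is a form of Burnol's identity for the conductor operator \cite{Bu}.

\begin{lem}\label{local}
The Fourier transform of $\varrho_\beta$ is $-\log|y|$. For every quasi-character $\omega$ of $K^*$ with $0<\Re\omega<1$,
\begin{equation}\label{localformula}
\int'_{(K^*,\beta)}\frac{\omega(u)}{|1-u|}\,d^*u=\frac{\gamma'}{\gamma}(\omega).
\end{equation}
\end{lem}

\begin{proof}
For $\omega=|\cdot|^s$, (T1) says that
\[
\int\cF\phi(y)\,|y|^{-s}dy=\kappa(s)\Big(\phi(0)\,s\!\int_{|x|\le1}\!|x|^sd^*x
+s\!\int\big(\phi(x)-\phi(0)1_{|x|\le1}\big)|x|^sd^*x\Big),
\]
with $\kappa$ independent of $\phi$. The left side and the bracket both extend holomorphically to $s=0$, with value $\phi(0)$. So $\kappa$ is holomorphic there and $\kappa(0)=1$. Comparing derivatives at $0$ gives
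\begin{equation}\label{log}
\langle\varrho_\beta,\phi\rangle=-\int\cF\phi(y)\log|y|\,dy,\qquad\forall\phi\in\cS(K),
\end{equation}
for some value of the constant $c_\beta$. For that value the Fourier transform of $\varrho_\beta$ is $-\log|y|$. This vanishes at $1$, so the value is the prescribed one.

Choose $\phi\in\cS(K)$ with $\cF\phi$ compactly supported in $K^*$ and $Z(\cF\phi,\omega^\vee)\ne0$. Define $\psi\in\cS(K)$ by $\cF\psi=-\cF\phi\cdot\log|\cdot|$. For $x\ne0$, apply \eqref{log} to the function $\lambda\mapsto\phi(x+x\lambda)$. This gives
\[
\langle\varrho_\beta,\phi(x+x\lambda)\rangle
=-\int\cF\phi(y)\,\beta(-xy)\log|xy|\,dy=\psi(x)-\phi(x)\log|x| .
\]
Integrating against $\omega(x)\,d^*x$, we obtain
\[
\langle\varrho_\beta,\omega(1+\lambda)^{-1}\rangle\,Z(\phi,\omega)=Z(\psi,\omega)-Z'(\phi,\omega).
\]
Fubini's theorem applies: the inner integral of the absolute value over $x$ is $O(|\lambda|^{1/2})$ near $\lambda=0$, and $O(|1+\lambda|^{-\Re\omega})$ elsewhere.

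On the other hand, the derivative of $Z(\cF\phi,\omega^\vee)$ is $Z(\cF\psi,\omega^\vee)=\gamma(\omega)Z(\psi,\omega)$. Differentiating (T1) therefore gives
\[
Z(\psi,\omega)-Z'(\phi,\omega)=\frac{\gamma'}{\gamma}(\omega)\,Z(\phi,\omega).
\]
Since $Z(\phi,\omega)\ne0$, we conclude that $\langle\varrho_\beta,\omega(1+\lambda)^{-1}\rangle=(\gamma'/\gamma)(\omega)$. Now replace $\omega$ by $\omega^\vee$. The left side becomes that of \eqref{localformula}, and the right side is unchanged because $\gamma(\omega)\gamma(\omega^\vee)=\omega(-1)$.
\end{proof}

\subsection{The geometric side}

Let $e_{\K_v}$ be the standard character of $\K_v$. It is $e^{-2\pi ix}$ on $\R$ and $e^{-2\pi i(z+\bar z)}$ on $\C$, and at a finite place it is a character for which $\cO_v$ is the largest fractional ideal in the kernel. Let $a=(a_v)$ be the differental idele, defined by $\alpha_v(x)=e_{\K_v}(a_vx)$.

\begin{thm}\label{geometric}
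For every global field $\K$ and every $f\in\bS(C_\K)$,
\[
\Tr(\act(f)|H^1)=\hat f(0)+\hat f(1)-(\log|a|)f(1)
-\sum_v\int'_{(\K_v^*,e_{\K_v})}\frac{f(u^{-1})}{|1-u|}\,d^*u ,
\]
and the series converges absolutely.
\end{thm}

\begin{proof}
We evaluate the contour integral in \eqref{trace}. By the residue theorem, the elementary factor $\Lambda/L$ contributes $\hat f(0)+\hat f(1)$. By (T1) and (T2), we have $L=\prod L_v$ on $\Re\omega=2$ and $L=\prod\gamma_vL_v$ on $\Re\omega=-1$. On these lines of $\Omega_U$, the series of logarithmic derivatives over the finite places converge absolutely and uniformly. Hence
\[
\oint\hat f\,\frac{L'}{L}=\sum_v\Big(\int_{(2)}\hat f\,\frac{L_v'}{L_v}
-\int_{(-1)}\hat f\,\frac{(\gamma_vL_v)'}{\gamma_vL_v}\Big),
\]
and this series converges absolutely.

The function $L_v$ has no zero or pole for $\Re\omega>0$, and $\gamma_vL_v=\varepsilon_v(\omega)L_v(\omega^\vee)$ has none for $\Re\omega<1$. On $\frac12\le\Re\omega\le2$ and $-1\le\Re\omega\le\frac12$ respectively, their logarithmic derivatives are bounded for finite $v$, and $O(\log\|\omega\|)$ for infinite $v$. We can therefore move both lines to $\Re\omega=\frac12$. By Lemma \ref{local} and \eqref{inversion}, the term of index $v$ is
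\[
-\int_{(1/2)}\hat f\,\frac{\gamma_v'}{\gamma_v}
=-\int'_{(\K_v^*,\alpha_v)}\frac{f(u^{-1})}{|1-u|}\,d^*u .
\]
To justify the exchange of integrals, note that $\omega_v(1+\lambda)/|1+\lambda|$ has absolute value $|1+\lambda|^{-1/2}$. Near $\lambda=0$, uniformly for $\omega\in\Omega_U$ on this line, it equals $1$ for finite $v$ and $1+O(\|\omega\|\,|\lambda|^{1/2})$ for infinite $v$.

It remains to change the additive characters. By Lemma \ref{local}, the Fourier transform of $\varrho_{e_{\K_v}}$ with respect to $\alpha_v$ is $-\log|a_vy|$. Hence $\varrho_{\alpha_v}=\varrho_{e_{\K_v}}+(\log|a_v|)\,\delta_0$, and summing over $v$ produces the term $-(\log|a|)f(1)$.
\end{proof}

This completes the proof of \eqref{main}.

\subsection{Positivity}

Put $f^\sharp(u)=|u|^{-1}\overline{f(u^{-1})}$. Weil's criterion \cite{We}, in the form of Corollary 6.3 of \cite{CCM}, follows directly.

\begin{cor}
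All zeros of $L$ satisfy $\Re\rho=\frac12$ if and only if
\[
\Tr(\act(f\star f^\sharp)|H^1)\ge0,\qquad\forall f\in\bS(C_\K).
\]
\end{cor}

\begin{proof}
Write $(\chi,s)^*=(\chi,1-\bar s)$. By (T2) this involution preserves the zeros and their orders. By Theorem \ref{spectral} the trace is $\sum_\rho\hat f(\rho)\overline{\hat f(\rho^*)}$, which is non-negative if $\rho=\rho^*$ for all $\rho$.

Conversely, let $\rho\in\Omega_\chi$ be a zero of order $m$ with $\rho\ne\rho^*$. Divide $\Lambda_\chi$ by $(s-\rho)^m$, or by $(q^s-q^\rho)^m$ for function fields. This gives an element of $\cA$ that vanishes at every zero except $\rho$, where it does not vanish. Do the same for $\rho^*$, and take for $\hat f$ the linear combination with value $1$ at $\rho$ and $-1$ at $\rho^*$. The trace is then $-2m<0$.
\end{proof}

\end{document}
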